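\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf THE FINITE PRESENTATION PROBLEM}
\centerline{\large\bf FOR NICHOLS ALGEBRAS}

\bigskip

{\it We consider the question of when the defining ideal of a Nichols algebra is finitely generated. For diagonal braidings, the relations linear in two distinguished variables are found by comparing left and right primitive elements. Under a regularity assumption, their number in each degree is given by one arithmetic condition and one weight multiplicity. This allows the defining relations to be indexed by a linear section of a Weyl group orbit, and such sections are shown to represent every recursively enumerable set with finite fibers. It follows that finite presentability is undecidable, and in fact $\Sigma^0_2$-complete, already for symmetric matrices of one fixed size with positive rational entries.}

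\sect{INTRODUCTION}

Nichols algebras take, among braided Hopf algebras, the place that symmetric algebras take in Lie theory. Each of them is the quotient of a free algebra by an ideal $J$ determined by a braiding; in the diagonal case the braiding is just a square matrix of nonzero scalars. Any single homogeneous component of $J$ can be found by linear algebra, but the definition does not tell whether new relations keep appearing. Andruskiewitsch [3] asked when $J$ is finitely generated; see also [4].

The answer is known for particular classes. For Drinfeld--Jimbo braidings with a generic parameter, $J$ is generated by the quantum Serre relations (see [5, 6]). For diagonal braidings with a finite root system, a finite presentation was given by Angiono [7]. The degrees in which the first relations occur were studied in [2, 8]. The work closest to ours is that of Heckenberger and Zheng [9]. They characterize the diagonal braidings with $J=0$, and for a family of examples they reduce this property to a quadratic Diophantine equation.

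Our aim is to show that the question admits no effective answer. For every recursively enumerable family of sets $M_n$ we construct rational matrices, differing in a single pair of entries, whose Nichols algebras are finitely presented exactly when $M_n$ is finite (Thm.~7.1). Hence finite presentability is $\Sigma^0_2$-complete (Thm.~7.2), which is the greatest complexity its definition allows. Neither the finitely presented Nichols algebras nor the remaining ones can be listed by an algorithm. Even for those known to be finitely presented, the degrees of the relations have no computable bound (Cor.~7.3).

The method comes from Kharchenko's article [1, Sec.~7]. There one variable is distinguished, the multilinear elements that are left primitive or right primitive with respect to it are written down separately, and a comparison of the two lists gives the condition $\prod_{i\ne j}p_{ij}=1$. We make the same comparison for elements which are linear in two variables but have arbitrary degree in the others, the latter being already subject to their own relations. This yields an exact count of defining relations (Thm.~3.3). With a suitable matrix, Kharchenko's condition then selects a prescribed linear section of a Weyl group orbit (Thm.~5.1).

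Diophantine equations were encoded in graded algebras by Anick [10]. For our purpose polynomial equations do not suffice: each element of $M_n$ must produce only finitely many relations, and for polynomials this is Matiyasevich's finite-fold conjecture [11], which as far as we know is open. We avoid it by observing that a certain orbit in rank four contains the graph of an exponential function (Lemma 6.3). The single-fold theorem for exponential equations [12, 13] then applies (Thm.~6.4).

\sect{1. BASIC NOTIONS AND EXAMPLES}

The ground field $\kk$ has characteristic zero, and $\N=\{0,1,2,\ldots\}$. Let $X$ be a finite set of letters and $p=(p_{ab})_{a,b\in X}$ a matrix of nonzero scalars. We identify the letters with the basis of $\Z^X$, so that the free algebra $T=\kk\langle X\rangle$ is graded by $\N^X$. The words ``degree'' and ``graded'' refer to this grading, and $|\alpha|$ denotes the total degree. The Hilbert series of a graded space $W$ is $H(W)=\sum\dim W_\alpha\,t^\alpha$.

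Let $\chi$ be the bicharacter of $\Z^X$ with $\chi(a,b)=p_{ab}$, and put $\sigma(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$. In the arguments of $\chi$, homogeneous elements stand for their degrees. With the product $(u\otimes v)(u'\otimes v')=\chi(v,u')\,uu'\otimes vv'$ on $T\otimes T$, the algebra $T$ is a braided Hopf algebra in which the letters are primitive. Its antipode is
\begin{equation}
S(a_1\cdots a_n)=(-1)^n\prod_{i<j}p_{a_ia_j}\cdot a_n\cdots a_1. \tag{1}
\end{equation}
Our $p_{ab}$ is the $p_{ba}^{-1}$ of [1]; this affects none of the conditions quoted from there.

\smallskip
{\bf Definition 1.1.} A {\it pre-Nichols algebra} is a quotient of $T$ by a graded Hopf ideal lying in total degrees $\ge2$. There is a largest such ideal $J$, and $\B=\B(X)=T/J$ is the {\it Nichols algebra} of $p$.

\smallskip
{\bf Definition 1.2.} Let $T^+$ be the span of the nonempty words. The {\it number of defining relations} of degree $\alpha$ is
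$$\rho(\alpha)=\dim\bigl(J/(T^+J+JT^+)\bigr)_\alpha .$$
Every minimal homogeneous generating set of $J$ has $\rho(\alpha)$ elements of degree $\alpha$. Thus $\B$ is finitely presented if and only if $\rho$ has finite support.

\smallskip
We shall use three standard facts; see [14], and for the second one also [15].

\smallskip
{\bf (F1)} A homogeneous element $f$ of total degree $\ge2$ lies in $J$ if and only if $\Delta f-f\otimes1-1\otimes f\in J\otimes T+T\otimes J$. In particular, $J_\alpha$ can be computed recursively. It does not depend on the letters absent from $\alpha$, nor on $p_{aa}$ if $a$ occurs in $\alpha$ just once.

\smallskip
{\bf (F2)} If $Z=Z_1\sqcup Z_2$ and $\sigma(a,b)=1$ for all $a\in Z_1$, $b\in Z_2$, then multiplication $\B(Z_1)\otimes\B(Z_2)\to\B(Z)$ is bijective.

\smallskip
{\bf (F3)} Let $R$ be a pre-Nichols algebra and $A$ the subalgebra generated by $Z\subseteq X$. Sending the other letters to zero gives a projection $\pi:R\to A$. The algebra maps $\delta_l=(\pi\otimes1)\Delta$ and $\delta_r=(1\otimes\pi)\Delta$ make $R$ an $A$-bicomodule. The elements with $\delta_rf=f\otimes1$, called {\it right invariant}, form a graded subalgebra $K$, and multiplication $K\otimes A\to R$ is bijective.

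\smallskip
Left invariant elements are defined by $\delta_lf=1\otimes f$. An element which is both left and right invariant is called {\it invariant}, and $W^0$ denotes the space of invariants of $W$.

\smallskip
{\bf Example 1.3.} Serre elements. Put $(\ad a)u=au-\chi(a,u)ua$. If $a\neq b$ are letters, $n\geq1$, and $p_{ab}p_{ba}=p_{aa}^{1-n}$, then $(\ad a)^nb$ is primitive [1, Thm.~6.1], and so it belongs to $J$.

\sect{2. THE ARITHMETIC CONDITION AND REGULAR DEGREES}

For a word $a_1\cdots a_n$ of degree $\alpha$, put
$$P(\alpha)=\prod_{i\ne j}p_{a_ia_j}=\chi(\alpha,\alpha)\prod_{a\in X}p_{aa}^{-\alpha_a}.$$
Then $P(\alpha+\beta)=P(\alpha)P(\beta)\sigma(\alpha,\beta)$. The following extension of the necessary condition in [1, Thm.~7.5] is well known.

\smallskip
{\bf LEMMA 2.1.} {\it If a pre-Nichols algebra has a nonzero primitive element of degree $\alpha$, then $P(\alpha)=1$. In particular, $\rho(\alpha)\ne0$ implies $P(\alpha)=1$.}

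{\bf Proof.} By (1), $S^2$ acts in degree $\alpha$ as multiplication by $P(\alpha)$, whereas $Sf=-f$ for a primitive $f$. This gives the first claim. For the second, let $J'$ be generated by the components of $J$ of total degree less than $|\alpha|$. It is a Hopf ideal with $J'_\alpha=(T^+J+JT^+)_\alpha$, and by (F1) the image of $J_\alpha$ in $T/J'$ consists of primitive elements. $\Box$

\smallskip
Fix $Z\subseteq X$ and put $A=\B(Z)$. Given $\nu\in\N^X$, adjoin to $Z$ a new letter $v$, and assign to it the degree $\nu$ and the corresponding values of $\chi$. The free product $A*\kk[v]$ is a pre-Nichols algebra. Its part linear in $v$ is the $A$-bicomodule
$$F_\nu=AvA\cong A\otimes A .$$

In an $\N^X$-graded $A$-bicomodule, the homogeneous elements of least total degree are invariant. Applying this to kernels, we obtain a principle that will be used several times: {\it a graded homomorphism of bicomodules which is injective on invariants is injective.}

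\smallskip
{\bf Definition 2.2.} A degree $\nu$ is {\it regular} if $F_\nu^0=\kk v$.

\smallskip
{\bf LEMMA 2.3.} {\it Let $Z=Z_1\sqcup Z_2$ be as in {\rm (F2)}. If $\sigma(\nu,\delta)P(\delta)\ne1$ for every nonzero $\delta\in\N^{Z_1}\cup\N^{Z_2}$, then $\nu$ is regular.}

{\bf Proof.} First let $Z_2$ be empty. An invariant of $F_\nu$ is a primitive element of $A*\kk[v]$. If it is nonzero and has degree $\nu+\delta$, then $\sigma(\nu,\delta)P(\delta)=1$ by Lemma 2.1, so that $\delta=0$.

In general, put $A_i=\B(Z_i)$ and $U=A_2vA_2$. By (F2), $F_\nu$ is the direct sum of the spaces $A_1uA_1\cong A_1\otimes A_1$, where $u$ runs through a homogeneous basis of $U$. Each $u$ is invariant for $A_1$, and $\sigma(u,\delta)=\sigma(\nu,\delta)$ for $\delta\in\N^{Z_1}$. So the first case applies to each summand, regarded as an $A_1$-bicomodule. An invariant for $A$ is also invariant for $A_1$, and hence $F_\nu^0\subseteq A_2vA_2$. By symmetry, $F^0_\nu\subseteq A_1vA_1$. The intersection of these spaces is $\kk v$. $\Box$

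\smallskip
{\bf LEMMA 2.4.} {\it Let $R$ be a pre-Nichols algebra in which $Z$ generates $A$, and let $W\subseteq R$ be a graded $A$-subbimodule and $A$-subbicomodule. If all degrees occurring in $W^0$ are regular, then multiplication $A\otimes W^0\otimes A\to W$ is bijective.}

{\bf Proof.} For $w\in W^0$ of degree $\nu$, the map $avb\mapsto awb$ is a homomorphism of bicomodules $F_\nu\to W$, because $\delta_l$ and $\delta_r$ are multiplicative. Thus $A\otimes W^0\otimes A$ is a direct sum of bicomodules $F_\nu$. By regularity its invariants are $1\otimes W^0\otimes1$, and so the multiplication map is injective.

Now choose a graded projection $e:W\to W^0$. The map
$$(1\otimes e\otimes1)(\delta_l\otimes1)\delta_r:\ W\to A\otimes W^0\otimes A$$
is a homomorphism into the cofree bicomodule. It takes $w\in W^0$ to $1\otimes w\otimes1$, so it is injective too. All homogeneous components are finite-dimensional, and therefore both maps are bijective. $\Box$

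\sect{3. RELATIONS LINEAR IN TWO OF THE VARIABLES}

Let $X=Z\sqcup\{x,y\}$. For a graded space $W$, we write $W_{ij}$ for its part of degree $i$ in $x$ and $j$ in $y$. Thus $A=\B(Z)=\B_{00}$. Define integers $h(\gamma)$, $\gamma\in\Z^Z$, by
\begin{equation}
H(\B_{01})=H(A)\sum_\gamma h(\gamma)\,t^{y+\gamma}. \tag{2}
\end{equation}
They vanish outside $\N^Z$, and $h(0)=1$. By (F1), they depend neither on $x$ nor on $p_{yy}$.

Let $J'$ be the Hopf ideal generated by $J_{00}+J_{10}+J_{01}$, and put $R=T/J'$. Then $R_{00}=A$, $R_{10}=\B_{10}$, $R_{01}=\B_{01}$, and
$$J'_{11}=(J_{10}T_{01}+T_{10}J_{01})\oplus(J_{01}T_{10}+T_{01}J_{10}).$$
Sorting words by the order in which $x$ and $y$ occur, we obtain a decomposition into subbimodules and subbicomodules
\begin{equation}
R_{11}=R^{xy}\oplus R^{yx},\qquad R^{xy}\cong R_{10}\otimes_AR_{01},\qquad R^{yx}\cong R_{01}\otimes_AR_{10}. \tag{3}
\end{equation}
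The coproduct of an invariant $f\in R_{11}$ has the form
$$\Delta f=f\otimes1+1\otimes f+\Delta_{xy}f+\Delta_{yx}f,$$
where $\Delta_{xy}f\in R_{10}\otimes R_{01}$ and $\Delta_{yx}f\in R_{01}\otimes R_{10}$.

\smallskip
{\bf Definition 3.1.} Following [1, Def.~7.1], we call an invariant $f\in R_{11}$ {\it left primitive} with respect to $x$ if $\Delta_{xy}f=0$, and {\it right primitive} if $\Delta_{yx}f=0$.

\smallskip
{\bf Proposition 3.2.} {\it The left primitive and the right primitive invariants of $R_{11}$ are, respectively, the elements
$$D^+(w)=w-S^{-1}w\quad\mbox{and}\quad D^-(w)=w-Sw,\qquad w\in(R^{xy})^0 .$$
The space of primitive elements of degree $\alpha$ in $R_{11}$ is isomorphic to $(R^{xy})^0_\alpha$ if $P(\alpha)=1$, and is zero otherwise.}

{\bf Proof.} The antipode is a bijective braided antihomomorphism of coalgebras, so it interchanges left and right invariant elements. By (1), it also interchanges $R^{xy}$ and $R^{yx}$.

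Write an invariant $f$ as $f'+f''$ according to (3); both summands are invariant. Let $m$ denote multiplication. The two components of the identity $m(S\otimes1)\Delta f=0$ are
\begin{equation}
f'+Sf''=-m(S\otimes1)\Delta_{xy}f,\qquad f''+Sf'=-m(S\otimes1)\Delta_{yx}f. \tag{4}
\end{equation}
By coassociativity,
$$(\delta_l\otimes1)\Delta_{xy}f=(1\otimes\Delta_{xy})\delta_lf=1\otimes\Delta_{xy}f.$$
Hence the first tensor factors of $\Delta_{xy}f$ are left invariant, and $(S\otimes1)\Delta_{xy}f$ lies in $K_{10}\otimes R_{01}$, with $K$ as in (F3). Since $R_{10}\cong K_{10}\otimes A$, formula (3) shows that $m$ is injective on $K_{10}\otimes R_{01}$. So by (4), $\Delta_{xy}f=0$ is equivalent to $f''=-S^{-1}f'$. In the same way, $\Delta_{yx}f=0$ is equivalent to $f''=-Sf'$. This proves the first claim.

An element of $R_{11}$ is primitive if and only if it is an invariant that is both left and right primitive. Comparing components in $R^{xy}$, we see that this means $f=D^+(w)=D^-(w)$ for one and the same $w$. Finally, in degree $\alpha$ we have
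$$D^+(w)-D^-(w)=(1-P(\alpha)^{-1})\,Sw. \qquad\Box$$

For $w=xy$ the elements $D^\pm(w)$ are the skew commutators $xy-p_{yx}^{-1}yx$ and $xy-p_{xy}yx$. In general they play the role of the polynomials $D^\pm_\nu$ in [1, Thm.~7.5].

\smallskip
{\bf THEOREM 3.3.} {\it Suppose that $x$ and all $x+y+\gamma$, $\gamma\in\N^Z$, are regular. Then for every $\gamma\in\N^Z$ we have $\rho(x+\gamma)=0$ and}
$$\rho(x+y+\gamma)=\begin{cases}h(\gamma)&\mbox{\it if }P(x+y+\gamma)=1,\\ 0&\mbox{\it otherwise.}\end{cases}$$

{\bf Proof.} The natural surjection $F_x\to\B_{10}$ is injective on $F_x^0=\kk x$, and hence is bijective. This means that $J_{10}$ lies in the ideal generated by $J_{00}$, so $\rho(x+\gamma)=0$. Moreover, (3) becomes $R^{xy}\cong A\otimes\kk x\otimes R_{01}$. By (2) and Lemma 2.4,
\begin{equation}
H\bigl((R^{xy})^0\bigr)=H(R^{xy})/H(A)^2=\sum_\gamma h(\gamma)\,t^{x+y+\gamma}. \tag{5}
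\end{equation}

Consider $W=J_{11}/J'_{11}$, a subbimodule and subbicomodule of $R_{11}$. The image of $J$ in $R$ is a coideal, and it is zero in $R_{10}$ and $R_{01}$. Therefore $\Delta_{xy}f=\Delta_{yx}f=0$ for $f\in W^0$. Conversely, a primitive element of $R_{11}$ lies in $W$ by (F1). Thus $W^0$ is the space of primitive elements of $R_{11}$.

Let $A^+$ be the augmentation ideal of $A$. We have
$$(T^+J+JT^+)_{11}=J'_{11}+T^+_{00}J_{11}+J_{11}T^+_{00}.$$
Hence $\rho(x+y+\gamma)$ is the dimension of $W/(A^+W+WA^+)$ in degree $x+y+\gamma$. By Lemma 2.4, this quotient is isomorphic to $W^0$. It remains to apply Proposition 3.2 and (5). $\Box$

\smallskip
In the language of representations, (5) is a form of the familiar splitting of the tensor product of a generic Verma module with a highest weight module.

\sect{4. SERRE RELATIONS AND ORBITS}

{\bf Definition 4.1.} A {\it block} on a finite set $Z$ consists of a symmetric integer matrix $(c_{ij})$, with $c_{ii}=2$ and $c_{ij}\le0$ for $i\ne j$, and of positive integers $\Lambda_i$, $i\in Z$. For each $i$, let $s_i$ be the involution of $\Z^Z$ which changes only the $i$th coordinate, by the rule
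$$\gamma_i\mapsto\Lambda_i-\gamma_i-\sum_{j\ne i}c_{ij}\gamma_j .$$
The {\it orbit} $O$ of the block is the orbit of $0$ under the group generated by the $s_i$.

\smallskip
The direct sum of two blocks is a block, and its orbit is the product of their orbits.

Given a block, put $Y=Z\cup\{y\}$ and define a symmetric bilinear form on $\Z^Y$ by $(i,j)=c_{ij}$, $(i,y)=-\Lambda_i$, $(y,y)=2$. The reflections $r_a\beta=\beta-(\beta,a)a$, $a\in Y$, preserve the form, and $r_i(y+\gamma)=y+s_i\gamma$ for $i\in Z$. Consequently the function
$$Q(\gamma)=(y+\gamma,y+\gamma)-2=(\gamma,\gamma)-2\sum_i\Lambda_i\gamma_i$$
is invariant under all $s_i$.

The next statement is the quantum Gabber--Kac theorem together with the Weyl symmetry of characters; see [5, Ch.~33] and [6]. We recall the standard argument, since we need it for a rational value of the parameter.

\smallskip
{\bf Proposition 4.2.} {\it Let $q=2$ and $p_{ab}=q^{(a,b)}$ for $a,b\in Y$. The defining ideal of $\B(Y)$ is generated by the Serre elements $(\ad a)^{1-(a,b)}b$, $a\ne b$. Furthermore, $h(s_i\gamma)=h(\gamma)$ for all $i\in Z$ and $\gamma\in\Z^Z$.}

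{\bf Proof.} Let $\widehat\B$ be the quotient of the free algebra by the Serre elements. It is a pre-Nichols algebra by Example 1.3. Let $R$ be either $\widehat\B$ or $\B(Y)$, fix $a\in Y$, and put $E=\ad a$. As $p_{aa}=4$ is not a root of unity, $a$ generates a polynomial ring in $R$. We apply (F3) to this subalgebra.

The operator $E$ is a skew derivation which preserves $K$. The elements $E^nb$, $b\ne a$, therefore generate an $E$-stable subalgebra of $K$. Its product with $\kk[a]$ is all of $R$, so by (F3) it equals $K$. Only finitely many $E^nb$ are nonzero. Hence every space $\bigoplus_{n\in\Z}K_{\beta+na}$ is finite-dimensional.

Let $a\otimes\partial u$ be the component of $\Delta u$ in $a\otimes R$. Then $\partial(uv)=\partial(u)v+\chi(u,a)u\,\partial(v)$, and a direct computation gives
$$\partial E-q^2E\partial=1-L^2,$$
where $L$ acts in degree $\beta$ by $q^{(a,\beta)}$. It follows that $\partial$ preserves $K$. It also follows that $E$, $L$, and $F=q^2(q-q^{-1})^{-1}\partial L^{-1}$ satisfy the relations of $U_q(\mathfrak{sl}_2)$. The weights of a finite-dimensional $U_q(\mathfrak{sl}_2)$-module are symmetric, so $\dim K_\beta=\dim K_{r_a\beta}$. In other words,
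\begin{equation}
(1-t_a)H(R)=H(K) \tag{6}
\end{equation}
is an invertible element of $\Z[t_a^{\pm1}][[t_b:b\ne a]]$ fixed by the automorphism $r_a$.

Take $R=\B(Y)$ and $a=i\in Z$, and divide the part of (6) of degree 1 in $y$ by the part of degree 0. In view of (2), this gives the invariance of $h$.

Next, (6) shows that $G=H(\widehat\B)/H(\B(Y))$ is fixed by every $r_a$. Suppose that $G\ne1$, and let $t^\alpha$ be a term of $G-1$ of least total degree. Then $|r_a\alpha|\ge|\alpha|$, that is, $(\alpha,a)\le0$ for all $a$. Hence $(\alpha,\alpha)\le0$, and $P(\alpha)=q^{(\alpha,\alpha)-2|\alpha|}\ne1$. But the kernel of $\widehat\B\to\B(Y)$ is nonzero in degree $\alpha$ and zero in smaller total degrees, so it contains a nonzero primitive element of degree $\alpha$. This contradicts Lemma 2.1. $\Box$

\smallskip
{\bf LEMMA 4.3.} {\it We have $O\subseteq\N^Z$ and $h=1$ on $O$. A point $\gamma$ belongs to $O$ if and only if $h(\gamma)\ne0$ and $Q(\gamma)=0$.}

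{\bf Proof.} The first claim and the necessity of the conditions follow from $h(0)=1$, $Q(0)=0$, and invariance. Conversely, let $h(\gamma)\ne0$ and $Q(\gamma)=0$. The orbit of $\gamma$ lies in $\N^Z$, and we may assume that $|\gamma|$ is least in that orbit. Then $(y+\gamma,i)\le0$ for all $i\in Z$, whence
$$0=Q(\gamma)=(y+\gamma,\gamma)-\sum_i\Lambda_i\gamma_i\le-\sum_i\Lambda_i\gamma_i .$$
Since all $\Lambda_i$ are positive, $\gamma=0$. $\Box$

\smallskip
This is the usual description of the extremal weights of an integrable module; cf.\ [16, Sec.~11.4].

\smallskip
{\bf Example 4.4.} Let $Z=\{1,2\}$, $c_{12}=-2$, and $\Lambda_1=\Lambda_2=1$. On the points
$$\bigl(n(n+1)/2,\ n(n-1)/2\bigr),\qquad n\in\Z,$$
the involutions act by $n\mapsto1-n$ and $n\mapsto-1-n$. So these points form the orbit, and on it $\gamma_1-\gamma_2=n$ and $\gamma_1+\gamma_2=n^2$.

\sect{5. RELATIONS INDEXED BY POINTS OF AN ORBIT}

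From now on, affine functions and maps have integer coefficients. Fix a block on a set $I$, with orbit $O$, and affine functions $\ell_1,\ldots,\ell_s$ on $\Z^I$. The set
$$O_\ell=\{\gamma\in O\mid \ell_1(\gamma)=\cdots=\ell_s(\gamma)=0\}$$
is called a {\it section} of $O$.

We associate a matrix with these data. Let $\bar I$ be a copy of $I$, and equip $Z=I\sqcup\bar I$ with the direct sum of two copies of the block. On $\Z^Z$ consider the functions $\ell_j$ of the coordinates in $I$, together with the differences $\gamma_i-\gamma_{\bar\imath}$, $i\in I$. Denote all these functions by
$$\lambda_j(\gamma)=\lambda_j(0)+\sum_{z\in Z}\lambda_{jz}\gamma_z,\qquad 1\le j\le s+|I| ,$$
and choose distinct primes $\pi_j\ge5$. Define a symmetric matrix on $X=Z\sqcup\{x,y\}$ as follows, where $z,z'\in Z$:
\begin{equation}
\begin{gathered}
p_{zz'}=2^{c_{zz'}},\qquad p_{zy}=2^{-\Lambda_z},\qquad p_{xx}=p_{yy}=3,\\
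p_{zx}=2\prod_j\pi_j^{\lambda_{jz}},\qquad p_{xy}=\prod_j\pi_j^{\lambda_j(0)}.
\end{gathered}\tag{7}
\end{equation}
For $\gamma\in\Z^I$, write $\bar\gamma$ for its copy in $\Z^{\bar I}$.

\smallskip
{\bf THEOREM 5.1.} {\it For the matrix {\rm (7)}, the elements of $J$ not involving $x$ lie in the ideal generated by the finitely many Serre elements
$$(\ad z)^{1-c_{zz'}}z'\quad(z\ne z'),\qquad(\ad z)^{1+\Lambda_z}y .$$
If $\alpha$ involves $x$, then $\rho(\alpha)=1$ when $\alpha=x+y+\gamma+\bar\gamma$ with $\gamma\in O_\ell$, and $\rho(\alpha)=0$ in all other cases.}

{\bf Proof.} The exponent of 3 in $P(\alpha)$ equals $\alpha_x(\alpha_x-1)+\alpha_y(\alpha_y-1)$. By Lemma 2.1, defining relations can occur only when $\alpha_x\le1$ and $\alpha_y\le1$.

On $Y=Z\cup\{y\}$, our matrix differs from that of Proposition 4.2 only in the entry $p_{yy}$. By (F1), the two matrices have the same $J_{00}$, $J_{01}$, and $h$. The remaining Serre elements $(\ad y)^{1+\Lambda_z}z$ of that proposition have degree at least 2 in $y$. This proves the first claim.

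Let $\nu$ be $x$ or $x+y+\gamma$ with $\gamma\in\N^Z$. Consider the prime attached to the function $\gamma_i-\gamma_{\bar\imath}$. Its exponent in $\sigma(\nu,\delta)P(\delta)$ equals $2\delta_i$ for $\delta\in\N^I$, and equals $-2\delta_{\bar\imath}$ for $\delta\in\N^{\bar I}$. So Lemma 2.3, with $Z_1=I$ and $Z_2=\bar I$, shows that $\nu$ is regular. Theorem 3.3 therefore applies.

For $\gamma\in\N^Z$ we have
$$P(\gamma)=2^{(\gamma,\gamma)-2|\gamma|},\qquad \sigma(y,\gamma)=2^{-2\sum\Lambda_z\gamma_z},\qquad \sigma(x,y+\gamma)=2^{2|\gamma|}\prod_j\pi_j^{2\lambda_j(\gamma)}.$$
Multiplying these, we obtain
$$P(x+y+\gamma)=2^{Q(\gamma)}\prod_j\pi_j^{2\lambda_j(\gamma)} .$$
Thus $\rho(x+y+\gamma)\ne0$ if and only if $h(\gamma)\ne0$, $Q(\gamma)=0$, and all $\lambda_j(\gamma)=0$. By Lemma 4.3, the first two conditions say that $\gamma\in O\times O$, and then $h(\gamma)=1$. The last one says that the two halves of $\gamma$ coincide and lie in $O_\ell$. $\Box$

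\smallskip
{\bf Example 5.2.} Take the block of Example 4.4 and $s=0$. The resulting Nichols algebra has six generators. Besides the Serre relations, it has exactly one defining relation for each $n\in\Z$, and that relation has total degree $2n^2+2$.

\sect{6. ORBITAL SETS}

{\bf Definition 6.1.} A set $M\subseteq\Z^m$ is {\it orbital} if some affine map takes a section $O_\ell$ of the orbit of some block onto $M$, and has finite fibers on $O_\ell$.

\smallskip
{\bf LEMMA 6.2.} {\it Consider a finite system of conditions on integer unknowns. Let each condition be a polynomial equation, a polynomial inequality, or a requirement that some tuple of unknowns belong to an orbital set. If the projection of the solution set to some of the coordinates has finite fibers, then its image is orbital.}

{\bf Proof.} The class of orbital sets is closed under direct products, under intersection with the zero set of an affine function, and under affine images with finite fibers. By Example 4.4, it contains the parabola $\{(n,n^2)\}$, and hence it contains $\Z$.

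Suppose that there are no inequalities and all equations are affine. Take the product of the orbital sets mentioned in the system and of one copy of $\Z$ for each unknown. Impose the equations, identify the appropriate coordinates, and project. This proves the lemma for such systems.

In general, replace an inequality $f\ge0$ by the equation expressing $f$ as a sum of four squares. Then introduce unknowns for the intermediate values in the evaluation of each polynomial. The identity $2ab=(a+b)^2-a^2-b^2$ reduces all equations to affine ones and to membership in the parabola. Every solution of the old system extends to a finite nonempty set of solutions of the new one, and there are no others. $\Box$

\smallskip
Define $u_n$, $n\in\Z$, by $u_0=0$, $u_1=1$, and $u_{n+1}=4u_n-u_{n-1}$. Thus
$$u_n=(\varepsilon^n-\varepsilon^{-n})/(\varepsilon-\varepsilon^{-1}),\qquad\varepsilon=2+\sqrt3 .$$

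\smallskip
{\bf LEMMA 6.3.} {\it The set $\{(n,u_n)\mid n\in\Z\}$ is orbital.}

{\bf Proof.} Let $O$ be the orbit of the block
$$(c_{ij})=\begin{pmatrix}2&0&-3&-1\\0&2&-1&-3\\-3&-1&2&0\\-1&-3&0&2\end{pmatrix},\qquad\Lambda=(2,1,2,1).$$
We use the coordinates $a=\gamma_1+\gamma_2$, $b=\gamma_3+\gamma_4$, $a'=\gamma_1-\gamma_2$, $b'=\gamma_3-\gamma_4$. The involutions $s=s_1s_2$ and $s'=s_3s_4$ act as follows, the coordinates not shown being fixed:
$$s:\ a\mapsto3-a+4b,\quad a'\mapsto1-a'+2b';$$
$$s':\ b\mapsto3-b+4a,\quad b'\mapsto1-b'+2a'.$$
Both of them preserve the polynomial
$$Q_+=a^2+b^2-4ab-3a-3b .$$

We claim that $\{\gamma\in O\mid Q_+(\gamma)=0\}$ is the orbit of $0$ under the group $\langle s,s'\rangle$. This set contains $0$, is stable under the group, and lies in $\N^4$ by Lemma 4.3. In any orbit of $\langle s,s'\rangle$ on it, take a point with least $a+b$. Then $2a-4b-3\le0$ and $2b-4a-3\le0$, so
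$$0=2Q_+=a(2a-4b-3)+b(2b-4a-3)-3(a+b)\le-3(a+b).$$
Thus $a=b=0$. Since $\gamma\in\N^4$, we get $\gamma=0$, as claimed.

Put $v_n=u_{n+1}-u_n$. These numbers obey the same recurrence as the $u_n$, and $v_{-1-n}=v_n$. Let $\gamma(n)$ be the point with
$$2a+3=3v_n,\qquad2b+3=3v_{n-1},\qquad a'=n(n+1)/2,\qquad b'=n(n-1)/2 .$$
The involution $s$ replaces $2a+3$ by $4(2b+3)-(2a+3)$, and $s'$ acts symmetrically. On $(a',b')$ they act as in Example 4.4. Consequently
$$\gamma(0)=0,\qquad s\gamma(n)=\gamma(1-n),\qquad s'\gamma(n)=\gamma(-1-n).$$
So the orbit in question consists of the points $\gamma(n)$, $n\in\Z$. At $\gamma(n)$ we have $a'-b'=n$ and $a-b=\frac32(v_n-v_{n-1})=3u_n$. It remains to apply Lemma 6.2 to the system
$$\gamma\in O,\qquad Q_+(\gamma)=0,\qquad n=a'-b',\qquad3u=a-b. \qquad\Box$$

The equations $Q=Q_+=0$ alone would let $(a,b)$ move along a hyperbola and $(a',b')$ along a parabola independently. Membership in $O$ forces the two motions to take the same number of steps, and this is what produces the exponential function.

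\smallskip
{\bf THEOREM 6.4.} {\it Every recursively enumerable subset of $\N^m$ is orbital.}

{\bf Proof.} We first obtain the powers of 2, by a congruence going back to J.~Robinson [17]. Given $b\in\N$, put $e=b+1$ and $\tau=\varepsilon^e+\varepsilon^{-e}=u_{e+1}-u_{e-1}$. The numbers
$$w_j=(2u_{ej}-u_{e(j-1)})/u_e$$
satisfy $w_0=1$, $w_1=2$, and $w_{j+1}=\tau w_j-w_{j-1}$. Modulo $2\tau-5$, the powers $2^j$ satisfy the same recurrence. Hence the $w_j$ are integers, and $w_j\equiv2^j\pmod{2\tau-5}$. Since $\tau>3^{b+1}$, we have $2\tau-5>2^b$. Therefore $2^b$ is the remainder of $w_b$ on division by $2\tau-5$.

This description uses only polynomial equations, inequalities, and the graph of $u$. All auxiliary numbers in it are determined by $b$. By Lemmas 6.2 and 6.3, the graph of $2^b$ on $\N$ is orbital.

For $a,b\in\N$ put $c=ab+a+1$. Then $a^b+a<2^{ab}+2^a\le2^c$, so $a^b$ is the remainder of $2^{cb}$ on division by $2^c-a$. Thus the graph of $a^b$ on $\N^2$ is orbital as well.

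Now we invoke Matiyasevich's theorem [12] (see also [13]), which states the following. For every recursively enumerable $M\subseteq\N^m$, there is an equation in $m+l$ unknowns, whose sides are built from the unknowns and natural numbers by addition, multiplication and exponentiation, such that a point of $\N^m$ extends to exactly one solution in $\N^{m+l}$ if it lies in $M$, and to none otherwise.

Introduce an unknown for the value of each subexpression of this equation, and require all unknowns to be nonnegative. We obtain a system to which Lemma 6.2 applies. $\Box$

\sect{7. FINITELY PRESENTED NICHOLS ALGEBRAS}

{\bf THEOREM 7.1.} {\it Let $M\subseteq\N^2$ be recursively enumerable, and put $M_n=\{m\mid(n,m)\in M\}$. There exist a finite set $X\supseteq\{x,y\}$ and symmetric matrices $p(n)$ on $X$, $n\in\N$, with positive rational entries and the following properties.

{\rm (a)} We have $p_{xy}(n)=p_{yx}(n)=5^{-n}p_{xy}(0)$, and the other entries do not depend on $n$.

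{\rm (b)} A minimal generating set of the defining ideal for $p(n)$ consists of finitely many Serre elements, independent of $n$, and of a set of relations linear in $x$ and in $y$. The latter set can be mapped onto $M_n$ with finite fibers.

In particular, the Nichols algebra of $p(n)$ is finitely presented if and only if $M_n$ is finite.}

{\bf Proof.} By Theorem 6.4, an affine map $(\varphi_1,\varphi_2)$ takes some section $O_\ell$ onto $M$ with finite fibers. Add $\varphi_1-n$ to the list of functions $\ell_j$. Then $\varphi_2$ maps the new section onto $M_n$ with finite fibers. Define $p(n)$ by (7), attaching the prime 5 to the added function. Only the constant term of that function depends on $n$, which gives (a). Statement (b) is Theorem 5.1. $\Box$

\smallskip
Recall that a set belongs to the class $\Sigma^0_2$ if membership in it can be expressed in the form $\exists d\,\forall e$ followed by a decidable condition. Such a set is {\it complete} if every set of the class reduces to it by a computable map.

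\smallskip
{\bf THEOREM 7.2.} {\it There is a number $N$ for which the set of symmetric $N\times N$ matrices with positive rational entries and a finitely presented Nichols algebra is $\Sigma^0_2$-complete. In particular, neither this set nor its complement is recursively enumerable. It cannot be decided even with an oracle for the halting problem.}

{\bf Proof.} By (F1), the number $\rho(\alpha)$ is computable from $p$ and $\alpha$. Finite presentability means that there exists $d$ with $\rho(\alpha)=0$ for all $|\alpha|>d$. So the set belongs to $\Sigma^0_2$.

Let $M$ consist of the pairs $(n,m)$ such that the $n$th Turing machine halts on input $m$. The set of those $n$ for which $M_n$ is finite is $\Sigma^0_2$-complete [18, Ch.~IV]. By Theorem 7.1, the computable map $n\mapsto p(n)$ reduces it to our set, with $N=|X|$. The last two assertions hold for every $\Sigma^0_2$-complete set. $\Box$

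\smallskip
{\bf COROLLARY 7.3.} {\it There is a computable sequence of rational matrices of one size, all with finitely presented Nichols algebras, for which the largest total degree of a defining relation is not bounded by any computable function. Hence no algorithm produces a finite generating set of $J$ for every rational matrix that admits one.}

{\bf Proof.} Let $M$ consist of the pairs $(n,0)$ such that the $n$th Turing machine halts on empty input. All $M_n$ are finite, so all the algebras of Theorem 7.1 are finitely presented. The $n$th machine halts if and only if $\rho(\alpha)\ne0$ for some $\alpha$ involving $x$. A computable bound on the degrees would make this decidable. Any finite generating set of $J$ would supply such a bound. $\Box$

\smallskip
By contrast, finite-dimensionality of a Nichols algebra of diagonal type can be read off from Heckenberger's classification [19]. Our construction depends on entries of infinite multiplicative order, and it says nothing about matrices consisting of roots of unity. We have not tried to make $N$ small.

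\sect{REFERENCES}

\begin{enumerate}
\item V. K. Kharchenko, An algebra of skew primitive elements, {\it Algebra and Logic}, 37 (1998); arXiv version, 2000.
\item V. K. Kharchenko, An existence condition for multilinear quantum operations, {\it J. Algebra}, 217 (1999), 188--228.
\item N. Andruskiewitsch, Some remarks on Nichols algebras, in {\it Hopf Algebras}, Lect. Notes Pure Appl. Math., 237, Dekker (2004).
\item X. Fang, Non-symmetrizable quantum groups: defining ideals and specialization, arXiv preprint.
\item G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser (1993).
\item T. Tanisaki, Characters of integrable highest weight modules over a quantum group, arXiv:1506.00826.
\item I. Angiono, A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems, {\it J. Eur. Math. Soc.}, 17 (2015), 2643--2671.
\item C. Fr{\o}nsdal and A. Galindo, The ideals of free differential algebras, {\it J. Algebra}, 222 (1999), 708--746.
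\item I. Heckenberger and Y. Zheng, A characterization of Nichols algebras of diagonal type which are free algebras, arXiv preprint.
\item D. J. Anick, Diophantine equations, Hilbert series, and undecidable spaces, {\it Ann. Math.}, 122 (1985), 87--112.
\item Yu. V. Matiyasevich, Towards finite-fold Diophantine representations, {\it J. Math. Sci.}, 171 (2010), 745--752.
\item Yu. V. Matiyasevich, Existence of noneffectivizable estimates in the theory of exponential Diophantine equations, {\it Zap. Nauchn. Sem. LOMI}, 40 (1974), 77--93.
\item J. P. Jones and Yu. V. Matiyasevich, Register machine proof of the theorem on exponential Diophantine representation of enumerable sets, {\it J. Symb. Logic}, 49 (1984), 818--829.
\item I. Heckenberger and H.-J. Schneider, {\it Hopf Algebras and Root Systems}, Amer. Math. Soc. (2020).
\item M. Gra\~na, A freeness theorem for Nichols algebras, {\it J. Algebra}, 231 (2000), 235--257.
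\item V. G. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press (1990).
\item J. Robinson, Existential definability in arithmetic, {\it Trans. Amer. Math. Soc.}, 72 (1952), 437--449.
\item R. I. Soare, {\it Recursively Enumerable Sets and Degrees}, Springer (1987).
\item I. Heckenberger, Classification of arithmetic root systems, {\it Adv. Math.}, 220 (2009), 59--124.
\end{enumerate}

\end{document}
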